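\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pairs}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Moduli of intersections of quadrics]{Rationality of moduli spaces of intersections of an odd number of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
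\subjclass[2020]{14E08, 14L30, 14M10, 14J10}
\keywords{rationality problem, linear system of quadrics, theta characteristic, Kronecker module}

\begin{abstract}
The moduli space of complete intersections of three quadrics in $\proj^{n-1}$ is shown to be rational for every odd $n\geq5$.
For any odd number $k\geq3$ of quadrics the same holds when $n$ is odd and large and $\gcd(k,n)$ divides $105$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

This article concerns the rationality problem for linear systems of quadrics.
For a vector space $W$ of dimension $n$, let $\M_{k,n}$ be the quotient by $\PGL(W)$ of
the Grassmannian of $k$-dimensional subspaces of $S^2W^{\vee}$.
When $n\geq k+2$, it is birational to the moduli space of smooth complete intersections of $k$ quadrics in $\proj^{n-1}$.
A general pencil is determined by its discriminant,
so $\M_{2,n}$ is rational by the theorems of Katsylo and Bogomolov on binary forms \cite{Ka1}, \cite{Ka2}, \cite{B-K}.
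For nets, Katsylo \cite{Ka3} proved the rationality of $\M_{3,5}$, the moduli space of curves of genus $5$.
We know of no earlier rationality theorem for such complete intersections with $k\geq3$ and $n\geq7$.
Our first result extends Katsylo's theorem to all odd $n$.

\begin{theorem}\label{main nets}
The space $\M_{3,n}$ is rational for every odd $n\geq5$.
\end{theorem}

By \cite{Di} and \cite[\S4]{Be}, this says that the moduli space of plane curves of odd degree $n\geq5$ equipped with
a theta characteristic without sections is rational.
The case $n=7$ gives the rationality of the moduli space of prime Fano threefolds of genus $5$.

To state the result for more quadrics, let $\Pairs_h$ be the space of pairs of $h\times h$ matrices modulo simultaneous conjugation.

\begin{theorem}\label{main}
Fix an odd $k\geq3$. For all sufficiently large odd $n$, the space $\M_{k,n}$ is birational to
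the product of $\Pairs_h$ with an affine space, where $h=\gcd(k,n)$,
and it is rational if and only if $\Pairs_h$ is stably rational.
In particular, it is rational when $h$ divides $105$.
\end{theorem}

The last assertion uses the stable rationality of $\Pairs_h$ for $h\mid105$,
which is due to Formanek \cite{Fo}, Bessenrodt--Le Bruyn \cite{B-L} and Schofield \cite{Sc1}.

The idea of the proof is as follows.
We view a linear system as a tensor $T\in A\otimes S^2W^{\vee}$ with $\dim A=k$.
Suppose that $U$ is an $\SL(A)$-representation of odd dimension $u$ with an equivariant map $A\to\bigwedge^2U^{\vee}$.
Then $T$ induces an alternating form on $U\otimes W$, and this form has a kernel when $n$ is odd.
Under a stability condition on $U$, the kernel is a line and singles out a $u$-dimensional subspace of $W$.
Restricting the quadrics to the common orthogonal of this subspace gives a fibration
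\begin{equation}\label{eqn: basic map}
\M_{k,n}\dashrightarrow\M_{k,\,n-(k-1)u},
\end{equation}
which turns out to be birationally a trivial affine bundle.
Iterating \eqref{eqn: basic map} produces so many free variables that only a question of stable rationality remains.

For $k=3$ and $U=A$ the alternating form is classical; see Barth \cite{Ba} and Ottaviani \cite{Ot}.
In general it is a relative of the Young flattenings of \cite{L-O}.
Kernels of alternating forms were used for plane curves by Shepherd-Barron \cite{SB},
and the descent by means of an auxiliary Kronecker module is modelled on Schofield's reduction for quiver moduli \cite{Sc2}.
In our situation the auxiliary module has to be $\SL(A)$-equivariant, and three cases call for comment:
\begin{itemize}
\item For $k\geq5$ a suitable $U$ has to be constructed. We extract it from a cycle of $13$ irreducible representations,
and we do not make the resulting bound for $n$ explicit.
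\item For $(k,n)=(3,7)$ and $(3,9)$, the tensors parametrized by the target of \eqref{eqn: basic map} have nontrivial stabilizers.
\item For even $n$ nothing forces a kernel, and for even $k$ no suitable $U$ exists. We prove nothing in these cases.
\end{itemize}

In \S\ref{sec: fibration} we establish the reduction for an arbitrary stable $U$ (Proposition \ref{reduction}).
In \S\ref{sec: construction} we construct such a $U$ and deduce Theorem \ref{main}.
Nets, including the two special cases above, are treated in \S\ref{sec: nets}.

The base field is $\C$.
Quotients are understood birationally, and $\sim$ denotes birational equivalence.
An action is \textit{almost free} if a general point has trivial stabilizer.


\section{Fibration by kernels}\label{sec: fibration}

From now on $A$ is a vector space of odd dimension $k\geq3$.
We write $\Q(W)=A\otimes S^2W^{\vee}$ for the space of symmetric bilinear maps $W\times W\to A$, so that
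\begin{equation*}
\M_{k,n}\sim\proj\Q(W)/\PGL(A)\times\PGL(W)\sim\Q(W)/\SL(A)\times\GL(W).
\end{equation*}

\subsection{Preliminaries}\label{ssec: preliminaries}

We need the no-name lemma in the following form.

\begin{lemma}\label{no-name}
Let a linear algebraic group $G$ act almost freely on a variety $B$.

(1) A $G$-equivariant vector bundle or affine bundle of rank $r$ over $B$ is equivariantly birational over $B$ to $B\times\C^r$,
with $G$ acting trivially on $\C^r$.
In particular it has an equivariant rational section.

(2) Let $G=\widetilde{G}/Z$ with $Z$ central, and let $\mathcal{E}$ be a $\widetilde{G}$-linearized vector bundle of rank $r$.
Suppose that $Z$ acts on $\mathcal{E}$ by a power of the character by which it acts on some $\widetilde{G}$-linearized line bundle.
Then $\proj\mathcal{E}/G\sim(B/G)\times\proj^{r-1}$.
\end{lemma}

For vector bundles, (1) is in \cite{B-K} and \cite[\S4]{CGR}.
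The affine case follows, since an affine bundle is a level set of an invariant linear function on a vector bundle.
For (2), one twists $\mathcal{E}$ by a power of the line bundle to cancel the action of $Z$ and applies (1), as in \cite[Lemma 2.1]{Ma}.

\begin{lemma}\label{almost free}
Let $\dim W=m$.
The group $\PGL(W)$ acts almost freely on $\proj\Q(W)$.
So does $\PGL(A)\times\PGL(W)$ if $m\geq k+4$ or $(k,m)=(3,5)$.
\end{lemma}

\begin{proof}
Write $T\in\Q(W)$ as a tuple of symmetric matrices $T_1,\dots,T_k$.
An element of $\GL(W)$ fixing $[T]$ commutes with $T_1^{-1}T_2$ and $T_1^{-1}T_3$.
For general $T$ these generate $\End(W)$, as one sees by taking $T_1=1$, $T_2$ diagonal with distinct entries, and $T_3$ without zero entries.
This proves the first assertion.

Let $m\geq k+4$.
It remains to see that the discriminant $[\det T]\in\proj S^mA$ of a general $T$ has trivial stabilizer in $\PGL(A)$.
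The action on the set of stable points is proper \cite{MFK}, so the stable points with trivial stabilizer form an open set.
Thus one example suffices.
For a general diagonal $T$ the discriminant is a product $a_1\cdots a_m$ of general vectors, which is stable because $m>k$.
An element $g\ne1$ of its stabilizer would permute the points $[a_j]$ by some $\sigma\neq1$.
Choose $i$ with $\sigma i\ne i$, and a set $J$ of $k+1$ indices different from $i,\sigma i,\sigma^{-1}i$.
Then $g$ is determined by the points indexed by $J\cup\sigma J$, a set containing neither $i$ nor $\sigma i$.
Hence $g[a_i]=[a_{\sigma i}]$ fails for general points.

The case $(3,5)$ holds because a general curve of genus $5$ has no nontrivial automorphism.
\end{proof}

\subsection{Stable forms}\label{ssec: stable forms}

\begin{definition}\label{def: stable form}
A \textit{stable form} is a nonzero $\SL(A)$-representation $U$, on which the center acts by scalars,
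together with an invariant trilinear form $\omega\colon A\times U\times U\to\C$ that is alternating in the last two arguments
and satisfies the following condition:
\begin{equation}\label{eqn: stability}
X,X'\subset U \text{ nonzero subspaces}, \ \ \omega(A,X,X')=0 \ \Longrightarrow \ \dim X+\dim X'<\dim U.
\end{equation}
\end{definition}

For the rest of this section we fix a stable form of \textit{odd} dimension $u$.
Let $\chi$ be the character by which the center $\mu_k$ acts on $U$.
By \eqref{eqn: stability} we have $\omega\neq0$, so $\zeta\chi(\zeta)^2=1$ for $\zeta\in\mu_k$.
Thus $\chi$ is injective.
Since $\SL(A)$ acts trivially on $\det U$, it follows that $k$ divides $u$.

Let $c\colon A\otimes U\to U^{\vee}$ be the contraction $a\otimes x\mapsto\omega(a,x,\cdot)$.
Applying \eqref{eqn: stability} to $X$ and the annihilator of $c(A\otimes X)$, we see that $c$ is surjective and that
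\begin{equation}\label{eqn: expansion}
\dim c(A\otimes X)>\dim X \qquad (0\ne X\subsetneq U).
\end{equation}
We put
\begin{equation*}
K=\Ker(c)\subset A\otimes U=\Hom(U^{\vee},A), \qquad \dim K=(k-1)u.
\end{equation*}
An element $F\in A\otimes S^2U$ is a symmetric bilinear map $U^{\vee}\times U^{\vee}\to A$.
We also regard it as a linear map $U^{\vee}\to A\otimes U$, and set
\begin{equation*}
L=\{F\in A\otimes S^2U \; | \; F(U^{\vee})\subset K\}.
\end{equation*}
The center of $\SL(A)$ acts trivially on $L$.

\begin{lemma}\label{endomorphism}
Let $g\in\End(U)$, $\alpha\in A^{\vee}$ and $\xi\in U^{\vee}$ satisfy $\omega(a,x,gx)=\alpha(a)\xi(x)^2$ for all $a$ and $x$.
Then $g$ is a scalar, and hence $\alpha=0$ or $\xi=0$.
\end{lemma}

\begin{proof}
After subtracting an eigenvalue from $g$ we may assume that $X=\Ker(g)$ is nonzero.
Suppose that $X'=g(U)$ is nonzero too.
Polarizing the hypothesis gives
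\begin{equation*}
\omega(a,x,gy)=\omega(a,gx,y)+2\alpha(a)\xi(x)\xi(y).
\end{equation*}
So $\omega(a,x,gy)=0$ whenever $x\in X$ and $\xi(x)\xi(y)=0$.
If $\xi$ vanishes on $X$, this gives $\omega(A,X,X')=0$.
Otherwise $X'=g(\Ker\xi)$, and we reach the same conclusion.
As $\dim X+\dim X'=u$, this contradicts \eqref{eqn: stability}.
\end{proof}

\begin{lemma}\label{space L}
The subspace $L$ has codimension $u^2-1$ in $A\otimes S^2U$,
and a general $F\in L$ is injective as a map $U^{\vee}\to K$.
\end{lemma}

\begin{proof}
By evaluation on the tensors $a\otimes x^2$, we identify the dual of $A\otimes S^2U$ with
the space of functions of $(a,x)$ that are linear in $a$ and quadratic in $x$.
The linear form $F\mapsto c(F(\xi))(y)$ then corresponds to $\xi(x)\omega(a,x,y)$.
Hence $L^{\perp}$ consists of the functions $\omega(a,x,gx)$ with $g\in\End(U)$.
By Lemma \ref{endomorphism} only scalars $g$ give the zero function, so $\dim L^{\perp}=u^2-1$.

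Suppose that a general $F\in L$ kills some $\xi\neq0$.
The kernels form a vector bundle near $F$.
So for any $F'\in L$ we can find a curve $\xi_t$ with $\xi_0=\xi$ and $(F+tF')(\xi_t,\cdot)=0$.
Pairing with $\xi$ gives $tF'(\xi_t,\xi)=0$, whence $F'(\xi,\xi)=0$.
Thus $\alpha(a)\xi(x)^2$ belongs to $L^{\perp}$ for every $\alpha\in A^{\vee}$, which contradicts Lemma \ref{endomorphism}.
\end{proof}

\subsection{The kernel}\label{ssec: kernel}

To $T\in\Q(W)$ we associate the alternating form
\begin{equation*}
\Omega_T(x\otimes v,\,y\otimes w)=\omega(T(v,w),x,y)
\end{equation*}
on $U\otimes W$.
Regard $\phi\in U\otimes W$ as a linear map $U^{\vee}\to W$, and define
\begin{equation*}
\pi=\pi_{T,\phi}\colon W\to\Hom(U^{\vee},A), \qquad \pi(w)=T(\phi(\cdot),w).
\end{equation*}
Then $\Omega_T(\phi,y\otimes w)=c(\pi(w))(y)$, so that
\begin{equation}\label{eqn: kernel condition}
\phi\in\Ker\Omega_T \iff \pi(W)\subset K.
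\end{equation}

\begin{lemma}\label{kernel}
Let $n=\dim W$ be odd with $n\geq u^2-2$.
For general $T\in\Q(W)$ the kernel of $\Omega_T$ is spanned by one injective map $\phi$.
The pairs $(T,[\phi])$ with $\phi\in\Ker\Omega_T$ injective form an irreducible variety, which projects birationally to $\Q(W)$.
\end{lemma}

\begin{proof}
Let $I_r\subset\Q(W)\times\proj(U\otimes W)$ be the locus of $(T,[\phi])$ such that $\phi\in\Ker\Omega_T$ and $\phi$ has rank $r$.
The tensors of rank $r$ form a subvariety of $\proj(U\otimes W)$ of dimension $r(u+n-r)-1$.
Fix one of them, say $\phi\in X\otimes Y$ with $\dim X=\dim Y=r$, and choose a complement $Y'$ of $Y$ in $W$.
The condition $\pi(Y')\subset K$ involves only the block $T|_{Y\times Y'}$,
and amounts to $(n-r)\dim c(A\otimes X)$ independent linear equations.
The condition $\pi(Y)\subset K$ involves only the block $T|_{Y\times Y}$.
It is not vacuous, because $c(A\otimes X)\ne0$.

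If $r<u$, then by \eqref{eqn: expansion} we have at least $(n-r)(r+1)+1$ equations.
This number exceeds $r(u+n-r)-1$, because $r(u+1)\leq u^2-1<n+2$.
Hence $\dim I_r<\dim\Q(W)$.

If $r=u$, the second condition says that $T(\phi(\cdot),\phi(\cdot))$ lies in $L$.
By Lemma \ref{space L} there are exactly $(n-u)u+u^2-1=un-1$ equations.
So $I_u$ is a vector bundle over an open set of $\proj(U\otimes W)$, and $\dim I_u=\dim\Q(W)$.

Since $un$ is odd, every $\Omega_T$ has a nonzero kernel.
For general $T$, the whole projective space $\proj(\Ker\Omega_T)$ is therefore the fiber of $I_u$ over $T$.
This fiber is finite, so it is one point.
\end{proof}

\subsection{Reducing the number of variables}\label{ssec: reduction}

\begin{proposition}\label{reduction}
Let $n\geq u^2-2$ be odd, and let $W_0$ be a vector space of dimension $m=n-(k-1)u>0$.
Assume that $G=\PGL(A)\times\PGL(W_0)$ acts almost freely on $B=\proj L\times\proj\Q(W_0)$.
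Then
\begin{equation*}
\M_{k,n}\sim(B/G)\times\C^N, \qquad N=(k-1)(k-2)um+k\binom{(k-2)u+1}{2}.
\end{equation*}
\end{proposition}

\begin{proof}
\textit{Step 1: a normal form.}
By Lemma \ref{kernel}, $\M_{k,n}$ is birational to the quotient of the variety of pairs $(T,\phi)$,
with $\phi\in\Ker\Omega_T$ injective, by $\SL(A)\times\GL(W)\times\C^{\times}$.
Here $\C^{\times}$ rescales $\phi$.
Put $F=\pi\circ\phi=T(\phi(\cdot),\phi(\cdot))\in L$.
As seen in the proof of Lemma \ref{kernel}, we may prescribe $F\in L$ and the map $\pi|_{Y'}\colon Y'\to K$ freely.
So for a general pair, $F$ is injective and $\pi\colon W\to K$ is surjective.

Identify $W$ with $K\oplus W_0$.
Choosing a complement of $\Ker\pi$ that contains $\phi(U^{\vee})$,
we can move a general pair by $\GL(W)$ so that $\pi$ is the projection to $K$ and $\phi(U^{\vee})\subset K$.
Then $\phi=F$.
Decompose $T$ into blocks $S$, $M$, $T_0$ defined on $K\times K$, $K\times W_0$, $W_0\times W_0$ respectively.
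The pairs in this normal form make up the variety $\mathcal{Y}$ of quadruples $(F,S,M,T_0)$ such that $F\in L$ is injective and
\begin{equation}\label{eqn: normal form}
S(F(\xi),\kappa)=\kappa(\xi), \qquad M(F(\xi),w)=0
\end{equation}
for all $\xi\in U^{\vee}$, $\kappa\in K$, $w\in W_0$.
Put $\mathcal{B}_F=K/F(U^{\vee})$, a space of dimension $(k-2)u$.
Since $F$ is symmetric, the first equation in \eqref{eqn: normal form} is solvable,
and its solutions $S$ form an affine space under $A\otimes S^2\mathcal{B}_F^{\vee}$.
The second says that $M\in\mathcal{B}_F^{\vee}\otimes(A\otimes W_0^{\vee})$.
There is no condition on $T_0$.

The group $\Gamma=\SL(A)\times\C^{\times}\times\GL(W_0)$ acts on $\mathcal{Y}$.
The factor $\SL(A)$ acts naturally on $A$, $U$ and $K$, and $t\in\C^{\times}$ rescales both $\phi$ and the summand $K$ by $t$.
Together, $t$ and a scalar $s\in\GL(W_0)$ act by
\begin{equation}\label{eqn: torus action}
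(F,S,M,T_0)\mapsto(t^2F,\;t^{-2}S,\;t^{-1}s^{-1}M,\;s^{-2}T_0).
\end{equation}
Two points of $\mathcal{Y}$ are equivalent under $\GL(W)$ exactly when they have the same $F$ and
are related by an automorphism of $W$ that preserves $\pi$ and fixes $F(U^{\vee})$ pointwise.
Modulo $\GL(W_0)$, such an automorphism is a shear
$(\kappa,w)\mapsto(\kappa,w+\gamma\kappa)$ with $\gamma\in\Hom(\mathcal{B}_F,W_0)$.
Thus $\M_{k,n}$ is birational to the quotient of $\mathcal{Y}$ by $\Gamma$ and the shears.

\textit{Step 2: removing the shears.}
A shear keeps $F$ and $T_0$, and replaces $M(\kappa,w)$ by $M(\kappa,w)+T_0(\gamma\kappa,w)$.
For general $T_0$ the map $T_0\colon W_0\to A\otimes W_0^{\vee}$ is injective.
Its image defines a subbundle of the trivial bundle with fiber $A\otimes W_0^{\vee}$ over an open set of $B$.
The complements of this subbundle form a $G$-equivariant affine bundle.
By Lemma \ref{no-name} (1), there is an equivariant complement $\mathcal{C}$, of rank $(k-1)m$, over a smaller open set.
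Put $\mathcal{E}=\mathcal{B}^{\vee}\otimes\mathcal{C}$.
A general point of $\mathcal{Y}$ is carried by a unique shear into the $\Gamma$-invariant locus $\mathcal{Y}'$ where $M\in\mathcal{E}$.
Therefore $\M_{k,n}\sim\mathcal{Y}'/\Gamma$.

\textit{Step 3: the quotient by $\Gamma$.}
The pairs $(F,S)$ modulo $t$ form an affine bundle over an open set of $\proj L$.
Let $\mathcal{S}$ be its pullback to $B$.
By \eqref{eqn: torus action}, the $(t,s)$-orbit of a general point of $\mathcal{Y}'$ is determined by its images in
$\mathcal{S}$ and $\proj\mathcal{E}$, together with the element
\begin{equation*}
M^{\otimes2}\otimes F\otimes T_0^{-1}\in
\mathcal{N}=\mathcal{O}_{\proj\mathcal{E}}(-2)\otimes\mathcal{O}_{\proj L}(-1)\otimes\mathcal{O}_{\proj\Q(W_0)}(1).
\end{equation*}
Indeed, once $F$ and $T_0$ are fixed, these data determine $S$ and $\pm M$, and $s=-1$ changes the sign of $M$.
So the quotient of $\mathcal{Y}'$ by the torus \eqref{eqn: torus action} is birational to $\mathcal{S}\times_B\mathcal{N}$.
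An element $\zeta\in\mu_k$ acts on $\mathcal{Y}'$ in the same way as $(t,s)=(1,\chi(\zeta))$.
Hence $\Gamma$ acts on this quotient through $G$.
By Lemma \ref{no-name} (1), $\M_{k,n}$ is birational to the product of $\proj\mathcal{E}/G$ with an affine space.

Finally, the center $\mu_k\times\mu_m$ of $\SL(A)\times\SL(W_0)$ acts on $\mathcal{E}$ by the character
$\psi(\zeta,\eta)=\chi(\zeta)^{-1}\eta^{-1}$,
and on $\mathcal{O}_{\proj\Q(W_0)}(-1)$ by $\zeta\eta^{-2}=\psi(\zeta,\eta)^2$.
Both $k$ and $m$ are odd, so $\psi$ is a power of $\psi^2$.
Lemma \ref{no-name} (2) now applies to $\mathcal{E}$.
The number $N$ is the sum of the ranks of $\mathcal{E}$ and $\mathcal{S}$.
\end{proof}

\begin{corollary}\label{descent}
Let $m$ be odd and put $n=m+(k-1)u$.
Assume that $n\geq u^2-2$, and that $m\geq k+4$ or $(k,m)=(3,5)$.
Then $\M_{k,n}$ is birational to the product of $\M_{k,m}$ with an affine space.
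\end{corollary}

\begin{proof}
By Lemma \ref{almost free}, $G$ acts almost freely on $\proj\Q(W_0)$, and hence on $B$.
As $L$ is a representation of $\PGL(A)$, Lemma \ref{no-name} gives $B/G\sim\M_{k,m}\times\proj L$.
\end{proof}


\section{An odd number of quadrics}\label{sec: construction}

In \S\ref{ssec: Kronecker} and \S\ref{ssec: cycle} we prove the following existence statement.
Theorem \ref{main} is deduced from it in \S\ref{ssec: application}.

\begin{proposition}\label{existence}
For every odd $k\geq3$ there exists a stable form of odd dimension.
\end{proposition}

When $k=3$, we take $U=A$ and $\omega(a,x,y)=\det(a,x,y)$.
If $\omega(A,X,X')=0$ for nonzero $X$ and $X'$, then $X=X'$ is a line, so \eqref{eqn: stability} holds.

\subsection{Kronecker modules}\label{ssec: Kronecker}

A \textit{Kronecker module} is a triple $E=(P,P',\omega)$ consisting of two vector spaces and a trilinear form
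$\omega\colon A\times P\times P'\to\C$, that is, a $k$-tuple of maps $P\to(P')^{\vee}$.
A morphism $E\to E_1$ is a pair of maps $f\colon P\to P_1$, $f'\colon P_1'\to P'$ with $\omega_1(a,fx,y)=\omega(a,x,f'y)$.
Exchanging $P$ and $P'$ defines a contravariant involution $E\mapsto E^t$.
We call $E$ \textit{stable} if $\dim P=\dim P'>0$ and $\dim X+\dim X'<\dim P$
for all nonzero $X\subset P$, $X'\subset P'$ with $\omega(A,X,X')=0$.
This is stability in the sense of King \cite{Ki}.
In particular, a nonzero morphism between stable modules is an isomorphism, and their endomorphisms are scalars.

\begin{lemma}\label{extraction}
Let $U$ be an $\SL(A)$-representation of odd dimension,
with an invariant trilinear form $\omega\colon A\times U\times U\to\C$ alternating in the last two arguments.
Suppose that for some Hermitian metrics on $A$ and $U$ we have
\begin{equation}\label{eqn: balanced}
\|\omega(\cdot,x,\cdot)\|=\|x\| \qquad (x\in U),
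\end{equation}
where the left side is the Hilbert--Schmidt norm.
Then there exists a stable form of odd dimension.
\end{lemma}

\begin{proof}
Let $E=(U,U,\omega)$.
We first show that $E$ is a direct sum of stable modules; this is a special case of \cite[\S6]{Ki}.
By skew-symmetry, \eqref{eqn: balanced} also holds for the third argument.
If $\omega(A,X,X')=0$, then
\begin{equation*}
\dim X=\|\omega|_{A\times X\times X'^{\perp}}\|^2\leq\|\omega|_{A\times U\times X'^{\perp}}\|^2=\dim U-\dim X'.
\end{equation*}
In the case of equality we have $\omega(A,X^{\perp},X'^{\perp})=0$.
Then $E$ is the direct sum of its restrictions to $(X,X'^{\perp})$ and $(X^{\perp},X')$, which satisfy the same norm identities.
Repeating this, we get $E=\bigoplus_iE_i\otimes N_i$, where the $E_i$ are stable and pairwise non-isomorphic
and the $N_i$ are nonzero vector spaces.

The pair $\theta=(1,-1)$ is an isomorphism $E\to E^t$ with $\theta^t=-\theta$.
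Hence transposition permutes the $E_i$, preserving their dimensions and multiplicities.
Since $\dim U$ is odd, there is an index, say $i=0$, such that $E_0\simeq E_0^t$ and both $N_0$ and
the first vector space $U_0$ of $E_0$ have odd dimension.
Let $\theta_0\colon E_0\to E_0^t$ be an isomorphism.
It is unique up to a scalar, so $\theta_0^t=\epsilon\theta_0$ with $\epsilon=\pm1$.
On $E_0\otimes N_0$ we have $\theta=\theta_0\otimes b$ for a nondegenerate bilinear form $b$ on $N_0$, and $b^t=-\epsilon b$.
As $\dim N_0$ is odd, $b$ is symmetric and $\epsilon=-1$.
Identifying the two vector spaces of $E_0$ by $\theta_0$, we obtain $E_0=(U_0,U_0,\omega_0)$ with $\omega_0$ alternating.

It remains to make $\SL(A)$ act on $U_0$.
This group acts on isomorphism classes of Kronecker modules through the argument $A$, and it fixes the class of $E$.
So it permutes the classes of the $E_i$.
It has no proper subgroup of finite index, and therefore fixes the class of $E_0$.
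Thus for each $g\in\SL(A)$ there are $f,f'\in\GL(U_0)$ with $\omega_0(ga,fx,f'y)=\omega_0(a,x,y)$.
By skew-symmetry the pair $(f',f)$ has the same property.
By stability $f'$ is then proportional to $f$, and after rescaling we may assume $f=f'$.
It follows that the algebraic group
\begin{equation*}
H=\{(g,f)\in\SL(A)\times\GL(U_0) \; | \; \omega_0(ga,fx,fy)=\omega_0(a,x,y)\}
\end{equation*}
surjects onto $\SL(A)$, with kernel $\{\pm1\}$.
Since $\SL(A)$ is simply connected, the identity component of $H$ is isomorphic to $\SL(A)$, and this gives the required action.
The two lifts of $\zeta\in\mu_k$ to $H$ are $(\zeta,\pm\zeta^{-1/2})$, so the center acts by scalars.
\end{proof}

\subsection{A cycle of length $13$}\label{ssec: cycle}

Let $k\geq5$ be odd.
For a set $z=\{z_1>\dots>z_k\}$ of half-odd integers, let $V_z$ be the irreducible $\SL(A)$-representation with highest weight
$(z_1+1,\dots,z_k+k)$, taken modulo constant vectors.
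Then $V_z^{\vee}\simeq V_{-z}$ and
\begin{equation}\label{eqn: Weyl}
\dim V_z=\prod_{i<j}\frac{z_i-z_j}{j-i}.
\end{equation}
Two sets with the same sum give isomorphic representations only if they are equal.
Call $z$ and $z'$ \textit{adjacent} if $-z'$ is obtained from $z$ by raising one element by $1$.
By Pieri's rule, there is then a nonzero invariant trilinear form on $A\times V_z\times V_{z'}$.

Take a large positive integer $q$ with $kq\equiv1 \bmod 2^{k+1}$, and put
\begin{equation*}
z=\Bigl\{\pm\frac{q}{2},\;\pm\frac{3q}{2},\;\dots,\;\pm\frac{(k-2)q}{2},\;-\frac{1}{2}\Bigr\}.
\end{equation*}
Raising $-1/2$ turns $z$ into $-z$, so $z$ is adjacent to itself.

We claim that $\dim V_z$ is odd.
If we replace $-1/2$ by $-kq/2$, we get an arithmetic progression with difference $q$,
for which \eqref{eqn: Weyl} gives the odd number $q^{k(k-1)/2}$.
The differences between $-kq/2$ and the other elements are $q,2q,\dots,(k-1)q$, and their $2$-adic valuations are less than $k$.
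The replacement changes them by a multiple of $2^k$, so it does not affect the valuation of \eqref{eqn: Weyl}.
This proves the claim.

Choose three elements of $z$ other than $-1/2$, and write $+e_1$, $+e_2$, $+e_3$ for the operations of raising them by $1$.
We define six sets by
\begin{align*}
v_0&=z, & v_2&=z+e_1-e_2, & v_4&=z-e_2+e_3, \\
-v_1&=z+e_1, & -v_3&=z+e_1-e_2+e_3, & -v_5&=z+e_3.
\end{align*}
They are distinct, they all have sum $-1/2$, and $v_j$ is adjacent to $v_{j+1}$ for every $j\in\Z/6\Z$.
We go twice around this hexagon and close up using the self-adjacency of $z$.
That is, for $t=0,1,\dots,12$ we put $U_t=V_{v_j}$ with $j\equiv t\bmod6$, and then read the index $t$ modulo $13$.
The following properties hold:
\begin{itemize}
\item[(a)] there is a nonzero invariant trilinear form $\omega_t$ on $A\times U_t\times U_{t+1}$;
\item[(b)] $U_{t-1}$ and $U_{t+1}$ are not isomorphic;
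\item[(c)] $U=\bigoplus_tU_t$ has odd dimension, as $V_z$ occurs three times and each of the other five representations occurs twice.
\end{itemize}

Since $13$ is odd, the equations
\begin{equation*}
x_{t-1}+x_t=\dim U_t \qquad (t\in\Z/13\Z)
\end{equation*}
have a unique solution.
As $q\to\infty$, all the gaps of $z$ tend to infinity, so that $\dim U_t/\dim U_0\to1$ by \eqref{eqn: Weyl}.
Hence $x_t/\dim U_0\to1/2$, and we may assume that all $x_t$ are positive.

Fix a Hermitian metric on $A$ and ${\rm SU}(A)$-invariant metrics on the $U_t$, and give $U$ their orthogonal sum.
Normalize $\omega_t$ so that $\|\omega_t\|^2=x_t$.
Let $\omega$ be the form on $A\times U\times U$, alternating in the last two arguments,
that equals $\omega_t$ on $A\times U_t\times U_{t+1}$ and vanishes on non-consecutive summands.
Consider the ${\rm SU}(A)$-invariant Hermitian form $x\mapsto\|\omega(\cdot,x,\cdot)\|^2$ on $U$.
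Its only possible off-diagonal blocks pair $U_{t-1}$ with $U_{t+1}$, and these vanish by (b) and Schur's lemma.
Its restriction to $U_t$ is a multiple of the metric, with trace $x_{t-1}+x_t=\dim U_t$.
Thus \eqref{eqn: balanced} holds, and Proposition \ref{existence} follows from Lemma \ref{extraction}.

\subsection{Application to $\M_{k,n}$}\label{ssec: application}

We now determine the stable birational type of $\M_{k,m}$ by a standard argument with generic splitting fields (cf.\ \cite{Sa}).
For a Brauer class $\beta$ over a field $\K\supset\C$, write $\K(\beta)$ for the function field of a Severi--Brauer variety of class $\beta$.
Such a variety becomes a projective space over every splitting field of $\beta$.
So, up to stable equivalence over $\K$, the field obtained by splitting several classes in this way depends only on the subgroup they generate.

Let $R_r=\End(\C^r)^{\oplus2}$.
The group $\PGL_r$ acts almost freely on $R_r$ by conjugation.
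This defines a central simple algebra of degree $r$ over the function field of $\Pairs_r=R_r/\PGL_r$, whose class we denote by $\beta_r$.

\begin{lemma}\label{generic algebra}
If $\beta\in{\rm Br}(\K)$ has index dividing $r$, then $\K(\Pairs_r)(\beta_r-\beta)$ is stably rational over $\K$.
\end{lemma}

\begin{proof}
Represent $\beta$ by an algebra $D$ of degree $r$.
Let two copies of $\PGL_r$ act on $R_r\times\proj\End(\C^r)$:
the first by conjugation on $R_r$ and by left multiplication on the second factor, and the second by right multiplication only.
The quotient by the first copy is equivariantly birational to $R_r$, on which the second copy acts by conjugation.
Now twist by $D$.
The twisted quotient is a Severi--Brauer variety of class $\beta_r-\beta$ over $\K(\Pairs_r)$,
and it is also birational to the affine space $D^{\oplus2}$ over $\K$.
\end{proof}

\begin{lemma}\label{stable type}
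Let $m\geq k+4$ be odd and $h=\gcd(k,m)$.
Then $\M_{k,m}$ is stably birational to $\Pairs_h$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the classes coming from the three factors of $\Pairs_k\times\Pairs_m\times\Pairs_h$.
With $\dim W=m$, consider the quotient of $\proj\Q(W)\times R_k\times R_m$ by $\PGL(A)\times\PGL(W)$.
By Lemmas \ref{no-name} and \ref{almost free}, its function field $\K$ is purely transcendental over $\C(\M_{k,m})$.
Projecting to the other two factors shows that $\K=\C(\Pairs_k\times\Pairs_m)(\alpha-2\beta)$.

Over $\K$ the index of $\beta$ divides $m$ and is therefore odd.
So it equals the index of $2\beta=\alpha$, and divides $h$.
By Lemma \ref{generic algebra}, $\K'=\K(\Pairs_h)(\gamma-\beta)$ is stably rational over $\K$.
Since
\begin{equation*}
\langle\alpha-2\beta,\;\gamma-\beta\rangle=\langle\beta-\gamma,\;\alpha-2\gamma\rangle,
\end{equation*}
the field $\K'$ is stably equivalent to $\C(\Pairs_h)(\Pairs_m)(\beta-\gamma)(\Pairs_k)(\alpha-2\gamma)$.
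The indices of $\gamma$ and $2\gamma$ divide $h$.
Applying Lemma \ref{generic algebra} twice, we find that the last field is stably rational over $\C(\Pairs_h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a stable form of odd dimension $u$, and put $\delta=(k-1)u$ and $m_0=\max(u^2,k+4)$.
For odd $n\geq m_0$, let $m$ be the integer with $m\equiv n\bmod\delta$ and $m_0\leq m<m_0+\delta$.
As $\delta$ is divisible by $2k$, the number $m$ is odd and $\gcd(k,m)=\gcd(k,n)=h$.
Repeated use of Corollary \ref{descent} gives
\begin{equation*}
\M_{k,n}\sim\M_{k,m}\times\C^{N}, \qquad N=\dim\M_{k,n}-\dim\M_{k,m}.
\end{equation*}
Only finitely many values of $m$ and $h$ occur, whereas
$\dim\M_{k,n}=k\binom{n+1}{2}-k^2-n^2+1$ tends to infinity with $n$.
Hence for large $n$ Lemma \ref{stable type} yields $\M_{k,n}\sim\Pairs_h\times\C^{N'}$, with $N'\to\infty$ as $n\to\infty$.
This proves the first assertion.
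It also shows that, for large $n$, the space $\M_{k,n}$ is rational exactly when $\Pairs_h$ is stably rational.

The space $\Pairs_1$ is a plane, $\Pairs_3$ is rational \cite{Fo}, and $\Pairs_5$ and $\Pairs_7$ are stably rational \cite{B-L}.
Moreover $\Pairs_{ab}$ is stably birational to $\Pairs_a\times\Pairs_b$ for coprime $a$ and $b$ \cite{Sc1}.
This gives the last assertion.
\end{proof}


\section{Nets of quadrics}\label{sec: nets}

Let $k=3$, and take the stable form $U=A$, $\omega=\det$.
Then $u=3$, $K=S^2A$, and $L=S^3A$ is the space of ternary cubics.
Corollary \ref{descent} shows that $\M_{3,m+6}$ is birational to the product of $\M_{3,m}$ with an affine space for every odd $m\geq5$.
Since $\M_{3,5}$ is rational \cite{Ka3}, Theorem \ref{main nets} is reduced to the cases $n=7$ and $n=9$.
Both satisfy $n\geq u^2-2$.
So Proposition \ref{reduction}, with $m=n-6$, gives
\begin{equation}\label{eqn: nets}
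\M_{3,n}\sim(B/G)\times\C^{6m+18}, \qquad B=\proj S^3A\times\proj\Q(W_0),
\end{equation}
once we know that $G$ acts almost freely on $B$.
We check this in each case, and then bound the number of variables needed to make $B/G$ rational.

\subsection{The case $n=7$}\label{ssec: n=7}

Here $m=1$, $G=\PGL(A)$, and $B=\proj S^3A\times\proj A$.
The stabilizer of a smooth cubic is finite and acts faithfully on $\proj A$, so the action on $B$ is almost free.
The center of $\SL(A)$ acts on $A^{\oplus3}$ and on $\mathcal{O}_{\proj A}(-1)$ by the same character.
By Lemma \ref{no-name} (2),
\begin{equation*}
(B/G)\times\proj^8\sim(B\times\proj(A^{\oplus3}))/G.
\end{equation*}
The group $G$ acts simply transitively on an open set of $\proj(A^{\oplus3})$, so the right side is birational to $B$.
Thus $(B/G)\times\C^8$ is rational.
As $6m+18=24\geq8$, it follows from \eqref{eqn: nets} that $\M_{3,7}$ is rational.

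\subsection{The case $n=9$}\label{ssec: n=9}

Here $m=3$.
The discriminant of a general net of conics $T_0\in\Q(W_0)$ is a smooth cubic.
Hence the stabilizer of $[T_0]$ in $G$ has finite image in $\PGL(A)$,
and by the first assertion of Lemma \ref{almost free} it embeds into $\PGL(A)$.
It therefore acts almost freely on $\proj S^3A$, and $G$ acts almost freely on $B$.

An element $(\zeta,\eta)$ of the center $\mu_3\times\mu_3$ acts by the same scalar $\zeta\eta$ on $A\otimes W_0$ and on $\Q(W_0)$.
The group $G$ has an open orbit in $\proj(A\otimes W_0)$, consisting of the isomorphisms $W_0^{\vee}\to A$,
and its stabilizer is a diagonal copy of $\PGL(A)$.
By Lemma \ref{no-name} (2) and the slice method,
\begin{equation*}
(B/G)\times\proj^8\sim(B\times\proj(A\otimes W_0))/G\sim B'/\PGL(A),
\end{equation*}
where $B'=\proj S^3A\times\proj(A\otimes S^2A)$ and $\PGL(A)$ acts almost freely on $B'$.
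Both $S^3A$ and $A\otimes S^2A$ are representations of $\PGL(A)$.
Applying Lemma \ref{no-name} to the two projections of $B'\times\End(A)^{\oplus2}$, we get
\begin{equation*}
(B'/\PGL(A))\times\C^{18}\sim\Pairs_3\times\proj^9\times\proj^{17}.
\end{equation*}
The right side is rational by Formanek's theorem \cite{Fo}.
Hence $(B/G)\times\C^{26}$ is rational.
As $6m+18=36\geq26$, we conclude from \eqref{eqn: nets} that $\M_{3,9}$ is rational.
The proof of Theorem \ref{main nets} is complete.


\end{document}
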